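\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Hypergeometric point counts from lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abdelraouf's theorem which expresses, in terms of finite hypergeometric sums, the number of $\F_q$-points of a compactified toric hypersurface with $d+2$ monomials in $d$ variables. We replace the sum over the cones of a fan by a sum over lattice points, which is the constant term of a product of geometric series. The proof needs neither a reduction to primitive hypersurfaces nor the cell-counting identities of Beukers, Cohen, and Mellit. It also shows that the formula holds for every simplicial refinement of the normal fan that has no new rays.
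\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $q$ be a prime power, and put $q^\times=q-1$ and $\zeta_k=e^{2\pi i/k}$. Choose an additive character $\psi\neq1$ of $\F_q$ and a generator $\chi$ of the character group of $\F_q^\times$. They determine the Gauss sums $g(b)=\sum_{w\in\F_q^\times}\psi(w)\chi^b(w)$, for $b\in\Z/q^\times\Z$. For vectors, we use the abbreviations
\[
g(a)=\prod_j g(a_j),\qquad u^a=\prod_j u_j^{a_j},\qquad \chi^a(u)=\chi(u^a).
\]

Let $d\ge1$, $n=d+2$ and $[n]=\{1,\dots,n\}$. A \emph{gamma vector} is a primitive vector $\ga\in\Z^n$ whose entries are non-zero and add up to $0$. We number the entries so that they are negative on $I=\{1,\dots,r\}$ and positive on $J=\{r+1,\dots,r+s\}$, where $r+s=n$. Given $\delta\in\Z^n$ and a positive divisor $N$ of $q^\times$, let $s_\delta(m)$ be the order of vanishing at $T=\zeta_{q^\times}^m$ of
\begin{equation}\label{eq:gcd}
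\gcd\Bigl(\,\prod_{i\in I}\bigl(T^{-\ga_i}-\zeta_N^{\delta_i}\bigr),\ \prod_{j\in J}\bigl(T^{\ga_j}-\zeta_N^{-\delta_j}\bigr)\Bigr).
\end{equation}
When $q$ is coprime to $\ga_1\cdots\ga_n$, Abdelraouf \cite{Abd} attaches to the \emph{gamma triple} $(\ga,\delta,N)$ and to $t\in\F_q^\times$ the \emph{finite hypergeometric sum}
\begin{equation}\label{eq:defi}
F_q(\ga,\delta,N\mid t)=\frac1{1-q}\sum_{m=0}^{q-2}\frac{g\bigl(\frac{q^\times}{N}\delta-m\ga\bigr)}{g\bigl(\frac{q^\times}{N}\delta\bigr)}\,q^{s_\delta(-m)-s_\delta(0)}\,\chi^m(\ga^\ga t).
\end{equation}
Both $s_\delta$ and $F_q$ depend on $(\delta,N)$ only through $\delta/N$ modulo $\Z^n$. By \cite[Theorem 1.2]{Abd}, which we shall not need, these sums extend the suitably normalised sums of Greene \cite{Gre} and Katz \cite{Kat}.

\subsection{Motivation}
Beukers, Cohen, and Mellit \cite[Theorem 1.5]{BCM} found the sums with $\delta=0$ in the point counts of certain compactified toric hypersurfaces. Abdelraouf \cite[Theorem 1.8]{Abd} extended their formula to hypersurfaces with $d+2$ monomials whose exponents need not affinely generate the lattice, and this is where non-zero $\delta$ appear. For the Hodge theory of the families of \cite{BCM}, see \cite{RV} and \cite{AG}; for realisations by Euler integrals, see \cite{KV}.

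The proof in \cite{Abd} first presents the hypersurface as a cover of a primitive one, by means of a Hermite normal form, and computes a Fourier expansion in the parameters of the cover. It then adds up the contributions of the cones of a ``staircase'' fan. That step rests on three identities for the cells of the staircase triangulation, quoted from \cite[Propositions 5.5--5.7]{BCM}. Our purpose is to give a direct proof, in which the cover plays no part and no cells are counted.

\subsection{Our results}
Let $Z\subset\G_m^d$ be the zero locus of
\[
f(x)=\sum_{j=1}^n u_jx^{m_j},\qquad u_j\in\F_q^\times,\quad m_j\in\Z^d,
\]
and suppose that $\Delta=\operatorname{conv}(m_1,\dots,m_n)$ has dimension $d$. Let $M$ be the $(d+1)\times n$ matrix with columns $(1,m_j)$. The formulas involve the following objects, which agree with those of \cite{Abd} (Remark \ref{rem:data}).
\begin{enumerate}
\item The \emph{Gale dual} $\ga$, a generator of the kernel of $M$ on $\Z^n$. As in \cite{Abd}, we assume that no $\ga_j$ vanishes. Thus, $\ga$ is a gamma vector and, since $n\ge3$, the $m_j$ are distinct.
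\item Vectors $\rho_1,\dots,\rho_d$ which complete $\ga$ to a basis of $A=\{a\in\Z^n\mid\sum_ja_j=0\}$. For $\lambda\in(\Z/q^\times\Z)^d$, we put $\delta(\lambda)=\sum_k\lambda_k\rho_k$, and we let $\Lambda(q)=\{\lambda\mid M\delta(\lambda)\equiv0 \pmod{q^\times}\}$.
\item The constants $t=u^\ga$ and $\sigma=(u^{\rho_1},\dots,u^{\rho_d})$.
\end{enumerate}

\subsection*{Compactification I}
Write $\Sigma$ for the normal fan of $\Delta$, and $\overline Z$ for the closure of $Z$ in the toric variety of $\Sigma$. The following count falls out of our set-up in a few lines.

\begin{theo}[{\cite[Theorem 1.4]{Abd}}]\label{theo:I}
Put $\eta_\delta=\min(1,s_\delta)$, with $N=q^\times$. Then,
\begin{align*}
\#\overline Z(\F_q)&=\frac{q^{d+1}-1}{q-1}+(q-1)^d-q^{r-1}(q-1)^{s-1}-q^{s-1}(q-1)^{r-1}\\
&\quad+\sum_{\lambda\in\Lambda(q)}\frac{\chi^{-\lambda}(\sigma)}{q-1}\sum_{m=0}^{q-2}q^{\eta_{\delta(\lambda)}(-m)-1}g(\delta(\lambda)-m\ga)\chi^m(t).
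\end{align*}
\end{theo}

\subsection*{Compactification II}
Write $\Sigma'$ for the staircase refinement of $\Sigma$ (see Section \ref{section:combinatorics}), and $W$ for the closure of $Z$ in the toric variety of $\Sigma'$. The main theorem is \cite[Theorem 1.8]{Abd}, to which we add the last sentence below.

\begin{theo}\label{theo:II}
For every prime power $q$ coprime to $\ga_1\cdots\ga_n$, we have
\begin{align*}
\#W(\F_q)&=P_{r,s}(q)-\sum_{\lambda\in\Lambda(q)}\chi^{-\lambda}(\sigma)\,q^{s_{\delta(\lambda)}(0)-1}g(\delta(\lambda))\,F_q\Bigl(\ga,\delta(\lambda),q^\times\Bigm|\frac t{\ga^\ga}\Bigr),\\
P_{r,s}(q)&\coloneqq\sum_{k=0}^{\min(r,s)-1}\binom{r-1}k\binom{s-1}k\frac{q^{d-k}-q^k}{q-1}.
\end{align*}
The same holds with $\Sigma'$ replaced by any simplicial refinement of $\Sigma$ that has the same rays as $\Sigma$.
\end{theo}

The idea of the proof is as follows. A cone of dimension $l$ enters the point count with the weight $(q-1)^{-l}=(q^{-1}+q^{-2}+\cdots)^l$. If we expand this product, the cones merge into a single sum over vectors $v\in\Z_{\ge0}^n$ with $\sum_{i\in I}v_i=\sum_{j\in J}v_j$, and the fan disappears. A sum subject to one linear equation is a constant term. The powers of $q$ in \eqref{eq:defi} then come from the identity
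\begin{equation}\label{eq:cancel}
\frac{1-z}{1-z/q}\cdot\frac{1-q/z}{1-1/z}=q,
\end{equation}
applied once for each time that $\zeta_{q^\times}^{-m}$ occurs as a root of \eqref{eq:gcd}.

\subsection{Application: cyclic covers}
Let $(\ga,\delta,N)$ be a gamma triple with $\sum_j\delta_j=0$, such that the $2\times2$ minors of the matrix with rows $\ga$ and $\delta$ have greatest common divisor $1$. For $t\in\F_q^\times$, let
\[
V_t=\{(w,z)\in\Ps^{d+1}\times\G_m\mid w_1\cdots w_n\ne0,\ \ w_1+\dots+w_n=0,\ \ w^\ga=t,\ \ w^\delta=z^N\}.
\]
Theorem \ref{theo:II} yields the realisation theorem of \cite{Abd}.

\begin{theo}[{\cite[Theorem 1.3]{Abd}}]\label{theo:covers}
If $q$ is coprime to $\ga_1\cdots\ga_n$ and $N\mid q^\times$, then $V_t$ has a compactification $\overline{V_t}$ with
\[
\#\overline{V_t}(\F_q)=P_{r,s}(q)-\sum_{j=0}^{N-1}q^{s_{j\delta}(0)-1}g\Bigl(j\frac{q^\times}N\delta\Bigr)F_q\Bigl(\ga,j\delta,N\Bigm|\frac t{\ga^\ga}\Bigr).
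\]
\end{theo}

Several of our ingredients are old. Counting zeros on a torus by expanding each monomial in Gauss sums is the method of Delsarte \cite{Del}; see also \cite{Kob}. The stratification by torus orbits is standard \cite{DK}, and is shared with \cite{BCM} and \cite{Abd}. The description of $\Sigma$ by a cone over a product of simplices comes from \cite[\S5]{BCM}, and the staircase triangulation is classical \cite[\S6.2]{DRS}. Passing between cones and weighted lattice points is familiar from Batyrev's formula for stringy $E$-functions \cite[\S4]{Bat} and from the theory of Igusa zeta functions \cite{DH}. Our contribution is to apply this device to $\#W(\F_q)$, where it reduces the summation over the fan to \eqref{eq:cancel} and a residue computation. Apart from the basic structure of toric varieties, we prove everything that we use.

\subsection*{Structure of the paper}
Section \ref{section:sums} rewrites the sums \eqref{eq:defi}, and Section \ref{section:tori} counts the zeros of the truncations of $f$. Section \ref{section:combinatorics} constructs the two fans and evaluates the lattice sums. Theorems \ref{theo:I} and \ref{theo:II} are proved in Section \ref{section:compactifications}, and Theorem \ref{theo:covers} in Section \ref{section:covers}.

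\section{Finite hypergeometric sums}\label{section:sums}
For $S\subset[n]$, put $S^-=S\cap I$ and $S^+=S\cap J$. For $a\in(\Z/q^\times\Z)^n$, put
\[
S_a=\{j\mid a_j=0\},\qquad \mu(a)=\min(|S_a^-|,|S_a^+|).
\]

\begin{lem}\label{lem:rewrite}
Let $N=q^\times$. Then, $s_\delta(-m)=\mu(\delta-m\ga)$. If $q$ is coprime to $\ga_1\cdots\ga_n$, then
\[
\frac1{q(q-1)}\sum_{m=0}^{q-2}q^{\mu(\delta-m\ga)}g(\delta-m\ga)\chi^m(t)=-q^{s_\delta(0)-1}g(\delta)F_q\Bigl(\ga,\delta,q^\times\Bigm|\frac t{\ga^\ga}\Bigr).
\]
\end{lem}
\begin{proof}
Each binomial in \eqref{eq:gcd} has simple roots, and the one with index $j\in[n]$ vanishes at $\zeta_{q^\times}^{-m}$ exactly when $\delta_j-m\ga_j\equiv0\pmod{q^\times}$. This gives the first claim. The second is then the definition \eqref{eq:defi}.
\end{proof}

\section{Counting points on the torus}\label{section:tori}
For $S\subset[n]$, let $f_S=\sum_{j\notin S}u_jx^{m_j}$, and let $\nu(S)$ be the number of zeros of $f_S$ in $(\F_q^\times)^d$. In particular, $\nu([n])=(q-1)^d$. Define
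\[
K=\{a\in(\Z/q^\times\Z)^n\mid Ma=0\},\qquad G(a)=\frac{g(a)\chi^{-a}(u)}{q(q-1)}.
\]

\begin{prop}\label{prop:count}
For every $S\subset[n]$, we have
\[
\nu(S)=\frac{(q-1)^d}q+(1-q)^{|S|}\sum_{a\in K,\ S\subset S_a}G(a).
\]
\end{prop}
\begin{proof}
Summing $\psi(x_0f_S(x))$ over $x_0\in\F_q$ and $x\in(\F_q^\times)^d$ gives
\[
q\,\nu(S)=(q-1)^d+\sum_{(x_0,x)\in(\F_q^\times)^{d+1}}\ \prod_{j\notin S}\psi(u_jx_0x^{m_j}).
\]
Expand each factor by the inversion formula $\psi(w)=(q-1)^{-1}\sum_bg(b)\chi^{-b}(w)$, valid for $w\ne0$. Since $g(0)=-1$, the product equals
\[
\frac{(1-q)^{|S|}}{(q-1)^n}\sum_{a\in(\Z/q^\times\Z)^n,\ S\subset S_a}g(a)\chi^{-a}(u)\,\chi^{-Ma}(x_0,x).
\]
The sum of $\chi^{-Ma}(x_0,x)$ over $(x_0,x)$ is $(q-1)^{n-1}$ for $a\in K$, and $0$ for all other $a$.
\end{proof}

Every $a\in K$ has coordinate sum $0$, so it lies in $A/q^\times A$ and is uniquely of the form $\delta(\lambda)-m\ga$. As $M\ga=0$, such a vector belongs to $K$ exactly when $\lambda\in\Lambda(q)$. Moreover, $\chi^{-a}(u)=\chi^{-\lambda}(\sigma)\chi^m(t)$. Hence, for any function $\phi$ on $K$,
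\begin{equation}\label{eq:split}
\sum_{a\in K}\phi(a)G(a)=\sum_{\lambda\in\Lambda(q)}\frac{\chi^{-\lambda}(\sigma)}{q(q-1)}\sum_{m=0}^{q-2}\phi(\delta(\lambda)-m\ga)\,g(\delta(\lambda)-m\ga)\chi^m(t).
\end{equation}

\begin{rem}\label{rem:data}
In \cite[\S3]{Abd}, one picks a basis $(1,\dots,1),f_1,\dots,f_d$ of $\ga^\perp\cap\Z^n$, and then $\rho_k\in A$ such that $(f_i\cdot\rho_k)$ is the identity matrix. For $a\in A$, the vector $a-\sum_k(f_k\cdot a)\rho_k$ is orthogonal to $\ga^\perp$, so it lies in $\Z\ga$. Thus, these $\rho_k$ are among the choices we allow. The set $\Lambda(q)$ is defined there as the kernel modulo $q^\times$ of the Hermite normal form of the matrix with columns $\sum_j\rho_{kj}m_j$, $k=1,\dots,d$. Invertible row operations preserve the kernel, so this is our $\Lambda(q)$.
\end{rem}

\section{Combinatorics of the normal fan}\label{section:combinatorics}
We first state the results of this section, and then prove them in order. Let
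\[
H=\Bigl\{v\in\R^n\Bigm|\sum_{i\in I}v_i=\sum_{j\in J}v_j\Bigr\},\qquad C=H\cap\R_{\ge0}^n.
\]
For $v\in C$, write $\deg v$ for the common value of the two sums, and $\supp v=\{j\mid v_j>0\}$. Put $C_S=\{v\in C\mid\supp v=S\}$ and $\partial C=C\setminus C_{[n]}$. The rows of $M$ are a basis of $\ga^\perp\subset\R^n$, so the formula
\begin{equation}\label{eq:pi}
v_j=|\ga_j|\,(\al_0+\al\cdot m_j),\qquad j\in[n],
\end{equation}
defines an isomorphism $(\al_0,\al)\mapsto v$ from $\R\times\R^d$ to $H$. Let $\pi\colon H\to\R^d$ be the linear map $v\mapsto\al$. It is defined over $\Q$.

\begin{prop}\label{prop:normal}
The map $\pi\colon\partial C\to\R^d$ is a bijection. For $v\in\partial C$, the linear form $\pi(v)$ takes its minimum on $\Delta$ at $m_j$ exactly when $j\notin\supp v$. The relative interiors of the non-zero cones of $\Sigma$ are the sets $\pi(C_S)$ with $S\ne[n]$ and $S^-,S^+\ne\emptyset$, and $\dim\pi(C_S)=|S|-1$.
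\end{prop}

In particular, the rays of $\Sigma$ are spanned by the vectors $\pi(e_i+e_j)$ with $(i,j)\in I\times J$, where $e_1,\dots,e_n$ is the standard basis. The vector $\pi(e_i+e_j)$ is an inward normal to the facet which omits $m_i$ and $m_j$.

\subsection*{The staircase refinement}
A \emph{chain} is a subset $E\subset I\times J$, possibly empty, which is totally ordered for the componentwise order. Let $S_E\subset[n]$ be the set of indices that occur in $E$, and call $E$ \emph{proper} if $S_E\ne[n]$. The next lemma is the north-west corner rule for transportation problems; compare \cite[Lemma 4.11]{Abd}.

\begin{lem}\label{lem:staircase}
Every $v\in C$ has exactly one expression $v=\sum_{(i,j)\in E}c_{ij}(e_i+e_j)$ in which $E$ is a chain and all $c_{ij}>0$. We have $\supp v=S_E$ and $\deg v=\sum c_{ij}$. Moreover, $v\in\Z^n$ if and only if all the $c_{ij}$ are integers.
\end{lem}

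For a proper chain $E$, let $\tau_E$ be the cone generated by the $\pi(e_i+e_j)$ with $(i,j)\in E$. The collection of these cones is the $\Sigma'$ of \cite[Definition 4.6]{Abd}.

\begin{corol}\label{cor:fan}
The cones $\tau_E$ are distinct and form a simplicial fan $\Sigma'$ refining $\Sigma$. The cone $\tau_E$ has dimension $|E|$, and its relative interior lies in $\pi(C_{S_E})$.
\end{corol}

\subsection*{Lattice sums}
Let $L=C\cap\Z^n$ and $L^\circ=C_{[n]}\cap\Z^n$, and put $h_k=\binom{r-1}k\binom{s-1}k$.

\begin{lem}\label{lem:sums}
For every $S\subset[n]$, we have
\begin{equation}\label{eq:min}
\sum_{v\in L,\ \supp v\subset S}q^{-\deg v}(1-q)^{|\supp v|}=q^{\min(|S^-|,|S^+|)}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:poly}
\sum_{v\in L}q^{-\deg v}=\frac{\sum_{k\ge0}h_kq^{d+1-k}}{(q-1)^{d+1}},\qquad
\sum_{v\in L^\circ}q^{-\deg v}=\frac{\sum_{k\ge0}h_kq^k}{(q-1)^{d+1}}.
\end{equation}
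All three series converge absolutely.
\end{lem}

The formulas \eqref{eq:poly} are the classical Ehrhart series of a product of two simplices and of its interior. We now turn to the proofs.

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Given $\al$, the vector \eqref{eq:pi} lies in $\partial C$ exactly when $\al_0=-\min_j\al\cdot m_j$. This proves the first two claims. Two linear forms lie in the relative interior of the same cone of $\Sigma$ exactly when they are minimal on the same face of $\Delta$, that is, at the same points $m_j$. Thus, these relative interiors are the non-empty sets $\pi(C_S)$ with $S\ne[n]$. For $S\ne\emptyset$, the set $C_S$ is non-empty exactly when $S^-,S^+\ne\emptyset$, and it is then open in the $(|S|-1)$-dimensional space $H\cap\R^S$. For $S\ne[n]$, the map $\pi$ is injective on this space, because its kernel is spanned by $(|\ga_1|,\dots,|\ga_n|)$.
\end{proof}

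\begin{proof}[Proof of Lemma \ref{lem:staircase}]
The claims about $\supp v$ and $\deg v$ are clear for any such expression. Cut $[0,\deg v)$ into consecutive half-open intervals $B_1,\dots,B_r$ of lengths $v_1,\dots,v_r$. Cut it a second time into $B_{r+1},\dots,B_n$, of lengths $v_{r+1},\dots,v_n$. Let $E$ consist of the pairs $(i,j)\in I\times J$ with $B_i\cap B_j\ne\emptyset$, and let $c_{ij}$ be the length of $B_i\cap B_j$. Both indices increase weakly from left to right, so $E$ is a chain. This gives an expression for $v$, whose coefficients are integers if $v\in\Z^n$.

Conversely, given an expression, cut $[0,\deg v)$ into consecutive pieces of lengths $c_{ij}$, in the order of the chain. The pieces with first index $i$ are adjacent, have total length $v_i$, and follow those with smaller first index. So their union is $B_i$. In the same way, the pieces with second index $j$ make up $B_j$. Hence, the pieces are the non-empty sets $B_i\cap B_j$, and the expression is the one found above.
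\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fan}]
By Proposition \ref{prop:normal} and Lemma \ref{lem:staircase}, each point of $\R^d$ has exactly one expression $\sum_{(i,j)\in E}c_{ij}\pi(e_i+e_j)$ with $E$ a proper chain and all $c_{ij}>0$, and this point lies in $\pi(C_{S_E})$. By existence, the cones $\tau_E$ cover $\R^d$. By uniqueness, the generators of $\tau_E$ are linearly independent and $\tau_E\cap\tau_{E'}=\tau_{E\cap E'}$. Since subsets of proper chains are proper chains, all the claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sums}]
Attach to $v\in\Z_{\ge0}^n$ the monomial $\prod_{i\in I}(z/q)^{v_i}\prod_{j\in J}z^{-v_j}$. It is independent of $z$ exactly when $v\in L$, and it then equals $q^{-\deg v}$. On the annulus $1<|z|<q$, the series
\[
X=\sum_{k\ge1}(z/q)^k=\frac z{q-z},\qquad Y=\sum_{k\ge1}z^{-k}=\frac1{z-1}
\]
converge absolutely. Thus, the three sums converge absolutely, and they are the constant terms of the Laurent series
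\[
\bigl(1+(1-q)X\bigr)^{|S^-|}\bigl(1+(1-q)Y\bigr)^{|S^+|},\qquad(1+X)^r(1+Y)^s,\qquad X^rY^s.
\]

The functions $1+(1-q)X$ and $1+(1-q)Y$ are the two factors in \eqref{eq:cancel}, so their product is $q$. After cancelling them in pairs, we are left with $q^{\min(|S^-|,|S^+|)}$ times a power of just one of them. That power is a series in $z$ alone, or in $1/z$ alone, with constant term $1$. This proves \eqref{eq:min}.

If $R$ is one of the other two functions, then $R$ vanishes at $z=0$, so its constant term is the residue of $R\,dz/z$ at $z=1$. Substitute $z=(1+qy)/(1+y)$. Then,
\[
X=\frac{1+qy}{q-1},\qquad Y=\frac{1+y}{(q-1)y},\qquad\frac{dz}z=\frac{(q-1)\,dy}{(1+y)(1+qy)},
\]
and the two forms $R\,dz/z$ become
\[
\frac{q^r(1+y)^{r-1}(1+qy)^{s-1}}{(q-1)^{d+1}}\,\frac{dy}{y^s},\qquad
\frac{(1+qy)^{r-1}(1+y)^{s-1}}{(q-1)^{d+1}}\,\frac{dy}{y^s}.
\]
By the binomial theorem, their residues at $y=0$ are the right-hand sides in \eqref{eq:poly}.
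\end{proof}

\section{Compactifications}\label{section:compactifications}
We use the following facts on toric varieties, valid over any field \cite[\S\S2, 5]{Dan}. The toric variety of a fan is the disjoint union of the orbits $O_\tau=\Spec\F_q[\tau^\perp\cap\Z^d]$, where $\tau$ runs over the cones. The orbit $O_\tau$ is closed in the open chart $U_\tau=\Spec\F_q[\tau^\vee\cap\Z^d]$, and restriction to it kills the monomials with exponent outside $\tau^\perp$. The boundary $U_\tau\setminus\G_m^d$ is a union of prime divisors, each of which contains $O_\tau$.

If $\tau$ belongs to a fan refining $\Sigma$, then its relative interior lies in $\pi(C_S)$ for a unique $S\ne[n]$, which we call $S_\tau$.

\begin{lem}\label{lem:strata}
In the toric variety of any fan refining $\Sigma$, the number of $\F_q$-points of the closure of $Z$ is $\sum_\tau(q-1)^{-\dim\tau}\nu(S_\tau)$.
\end{lem}
\begin{proof}
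Fix $\tau$ and choose $k\notin S_\tau$. By Proposition \ref{prop:normal}, every $m_j-m_k$ lies in $\tau^\vee$, and it lies in $\tau^\perp$ exactly when $j\notin S_\tau$. So $x^{-m_k}f$ is regular on $U_\tau$, and it restricts on $O_\tau$ to the non-zero function $x^{-m_k}f_{S_\tau}$. Its zero locus therefore contains no boundary divisor. Since all components of this locus have codimension one, it is the closure of $Z$ in $U_\tau$. Finally, $\tau^\perp\cap\Z^d$ is a direct summand of $\Z^d$, so $\G_m^d\cong O_\tau\times\G_m^{\dim\tau}$. Hence, $x^{-m_k}f_{S_\tau}$ has $(q-1)^{-\dim\tau}\nu(S_\tau)$ zeros in $O_\tau(\F_q)$.
\end{proof}

\subsection{Compactification I}
Apply Lemma \ref{lem:strata} to $\Sigma$ itself. By Proposition \ref{prop:normal},
\[
\#\overline Z(\F_q)=\nu(\emptyset)+\sum_{S^-,S^+\ne\emptyset}(q-1)^{1-|S|}\nu(S)-\frac1{q-1},
\]
where the last term removes $S=[n]$ from the sum. Insert Proposition \ref{prop:count}, and sum over $S^-$ and $S^+$ separately. The coefficient of $G(a)$ is
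\[
1+(q-1)\sum_{\emptyset\ne S^-\subset S_a^-}(-1)^{|S^-|}\sum_{\emptyset\ne S^+\subset S_a^+}(-1)^{|S^+|}=q^{\min(1,\mu(a))},
\]
and the remaining terms add up to
\[
\frac{(q-1)^d}q+\frac{(q^r-(q-1)^r)(q^s-(q-1)^s)}{q(q-1)}-\frac1{q-1}.
\]
Multiplied out, this is the first line of the formula in Theorem \ref{theo:I}. Equation \eqref{eq:split} and Lemma \ref{lem:rewrite} give the second line, and Theorem \ref{theo:I} is proved.

\subsection{Compactification II}
Now apply Lemma \ref{lem:strata} to $\Sigma'$, using Corollary \ref{cor:fan}. Since $(q-1)^{-1}=\sum_{c\ge1}q^{-c}$, Lemma \ref{lem:staircase} turns the sum over cones into a sum over lattice points:
\begin{equation}\label{eq:unfold}
\#W(\F_q)=\sum_{E\text{ proper}}\nu(S_E)\sum_{c\in\Z_{>0}^E}q^{-\sum c_{ij}}=\sum_{v\in L\setminus L^\circ}q^{-\deg v}\,\nu(\supp v).
\end{equation}
Write this as the sum over $L$ minus the sum over $L^\circ$. Use Proposition \ref{prop:count} in the former, and $\nu([n])=(q-1)^d$ in the latter. This gives
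\begin{align*}
\#W(\F_q)&=\frac{(q-1)^d}q\sum_{v\in L}q^{-\deg v}-(q-1)^d\sum_{v\in L^\circ}q^{-\deg v}\\
&\quad+\sum_{a\in K}G(a)\sum_{v\in L,\ \supp v\subset S_a}q^{-\deg v}(1-q)^{|\supp v|}.
\end{align*}
These are the three sums of Lemma \ref{lem:sums}, so we obtain the following formula.

\begin{theo}\label{theo:all-q}
For every prime power $q$,
\[
\#W(\F_q)=\sum_{k\ge0}h_k\frac{q^{d-k}-q^k}{q-1}+\sum_{a\in K}q^{\mu(a)}G(a).
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:II}]
The first sum in Theorem \ref{theo:all-q} is $P_{r,s}(q)$. Applying \eqref{eq:split} and Lemma \ref{lem:rewrite} to the second gives the stated formula for $W$.

For the last sentence of the theorem, it suffices to show that the point count is still the right-hand side of \eqref{eq:unfold}. Let $\tau$ be a cone of a simplicial refinement with no new rays. Its rays are spanned by linearly independent vectors $\pi(e_i+e_j)$, where $(i,j)$ runs over some set $E\subset S_\tau^-\times S_\tau^+$. The points of $\partial C$ above the relative interior of $\tau$ are thus the vectors $v=\sum_{E}c_{ij}(e_i+e_j)$ with all $c_{ij}>0$. The bipartite graph with edge set $E$ is a forest, since the alternating sum along a cycle would be a linear relation. The coefficient of an edge ending at a leaf is a coordinate of $v$. Removing such edges one at a time, we see that $v\in\Z^n$ exactly when all the $c_{ij}$ are integers. So the sum of $q^{-\deg v}$ over these lattice points is $(q-1)^{-\dim\tau}$, and Lemma \ref{lem:strata} gives the claim.
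\end{proof}

\begin{rem}
Let $S\ne[n]$ with $S^-,S^+\ne\emptyset$. If $S^-$ or $S^+$ is a single index, then $S^-\times S^+$ is the only chain $E$ with $S_E=S$, and $|E|=|S|-1$. If $|S|=n-1$, then $f_S$ is a monomial and $\nu(S)=0$. When $\min(r,s)=1$ or $d\le3$, every $S$ is of one of these two kinds, so $\#\overline Z(\F_q)=\#W(\F_q)$ by Lemma \ref{lem:strata}. Thus, Theorem \ref{theo:II} also gives \cite[Corollaries 1.5--1.7]{Abd}.
\end{rem}

\section{Application: cyclic covers}\label{section:covers}
As in \cite[\S6]{Abd}, Theorem \ref{theo:covers} follows by a monomial change of coordinates.

\begin{proof}[Proof of Theorem \ref{theo:covers}]
By the hypothesis on the minors, $\ga$ and $\rho_1=\delta$ extend to a basis $\ga,\rho_1,\dots,\rho_d$ of $A$. Now $A$ is the character lattice of the torus $\{w_1\cdots w_n\ne0\}\subset\Ps^{d+1}$. Hence, the functions
\[
x_1=z,\qquad x_k=w^{\rho_k}\quad(2\le k\le d)
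\]
identify the variety $\{w_1\cdots w_n\neq0,\ w^\ga=t,\ w^\delta=z^N\}$ with $\G_m^d$. On this variety, each $w_j/w_n$ is a monomial $u_jx^{m_j}$ with $u_j\in\F_q^\times$, and $V_t$ is the zero locus of $f=\sum_ju_jx^{m_j}$. For $a=c\ga+\sum_k\lambda_k\rho_k\in A$, we have
\[
\prod_{j=1}^n(u_jx^{m_j})^{a_j}=w^a=t^c\,x_1^{N\lambda_1}x_2^{\lambda_2}\cdots x_d^{\lambda_d}.
\]
In other words, $u^a=t^c$ and $Ma=(0,N\lambda_1,\lambda_2,\dots,\lambda_d)$. It follows that the kernel of $M$ is $\Z\ga$, so $\Delta$ has dimension $d$ and the Gale dual of $f$ is $\ga$. It also follows that $u^\ga=t$, that $\sigma=(1,\dots,1)$, and that $\Lambda(q)$ consists of the vectors $\lambda=(jq^\times/N,0,\dots,0)$ with $0\le j<N$. For these, $\delta(\lambda)=j\frac{q^\times}N\delta$. Theorem \ref{theo:II} now gives the result, with $\overline{V_t}=W$.
\end{proof}

\end{document}
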